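# Sharp dimension bounds for singularities of minimizing fractional harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s\in(0,1)$ we determine the optimal codimension of the singular set of minimizing $s$-harmonic maps into $\mathbb S^k$, when $k=2$, $k=3$ or $k\ge 12$. It equals $3$ for $\mathbb S^2$ and $4$ for $\mathbb S^3$. For $k\ge12$ it equals $4$, $5$, $6$ or $7$, according to explicit thresholds in $s$. For $4\le k\le 11$ it is at least $4$, which is optimal for small $s$. We also show that the partial regularity theorem of Millot, Sire and Yu for general targets is optimal.

## 1. Introduction

For $s\in(0,1)$ and a bounded open set $\Omega\subset\mathbb R^n$, let
$$\mathcal E(u,\Omega)=\frac{c_{n,s}}2\iint_{\mathbb R^{2n}\setminus(\Omega^c)^2}\frac{|u(X)-u(Y)|^2}{|X-Y|^{n+2s}}\,dX\,dY,\qquad c_{n,s}=\frac{s4^s\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)}.$$
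A finite-energy map from $\mathbb R^n$ into a closed submanifold $\mathcal N$ of a Euclidean space is a *minimizer* in $\Omega$ if no $\mathcal N$-valued modification compactly supported in $\Omega$ lowers its energy. Its singular set $\operatorname{sing}u$ consists of the points of $\Omega$ near which it is not continuous.

### Previous results

* Millot, Sire and Yu [MSY] treated $n=1$, $s<1/2$. They proved that $\operatorname{sing}u$ is locally finite, and empty for sphere targets. They asked whether singularities occur for other targets.
* For $\mathcal N=\mathbb S^k$ and all $n,s$, Millot, Pegon and Schikorra [MPS, Theorem 1.3] proved that $u$ is smooth off $\operatorname{sing}u$ and that $\dim_{\mathcal H}\operatorname{sing}u\le n-2$. The singular set is empty if $n=1$.
* For $s=1/2$ and $k\ge2$, Millot and Pegon [MP, Theorem 1.3] obtained the bound $n-3$. Whether this persists for $s\ne1/2$ is asked in [MPS, Remark 1.7].
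* He, Xiang and Zheng [HXZ] recently proved rectifiability of the singular strata, and volume estimates for the singular set in codimension two.

To my knowledge these are the best bounds available. For classical harmonic maps into $\mathbb S^k$, $k\geq3$, the optimal codimension is $\min\{k+1,7\}$, by work of Schoen–Uhlenbeck [SU], Lin–Wang [LW] and Li [Li].

### New results

Put
$$F_n(s)=\log\frac{\Gamma(\frac12+s)\,\Gamma(\frac{n+1}2)\,\Gamma(\frac{n-2s}4)^2}{\Gamma(\frac12)\,\Gamma(\frac{n+1}2-s)\,\Gamma(\frac{n+2s}4)^2}.$$
For $n=4,5,6$ this function has a unique zero $s_n\in(0,1)$ (Lemma 5). The values are approximately $0.05$, $0.36$ and $0.70$; these approximations are not used below. Define
$$n_*(s)=4,\ 5,\ 6,\ 7\quad\text{for $s$ in}\quad(0,s_4],\ (s_4,s_5],\ (s_5,s_6],\ (s_6,1)\quad\text{respectively.}$$

**Theorem 1.** *Let $s\in(0,1)$, $k\ge2$, and*
$$D=\begin{cases}k+1&\text{if }k=2,3,\\ 4&\text{if }4\le k\le 11,\ s<1/2,\\ 5&\text{if }4\le k\le 11,\ s\ge1/2,\\ n_*(s)&\text{if }k\ge12.\end{cases}$$
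*Let $u$ be a minimizer in $\Omega\subset\mathbb R^n$ with values in $\mathbb S^k$. If $n<D$, then $u\in C^\infty(\Omega)$. If $n=D$, then $\operatorname{sing}u$ is locally finite. If $n>D$, then $\dim_{\mathcal H}\operatorname{sing}u\le n-D$.*

**Theorem 2.** *Suppose that $k\ge2$, or that $k=1$ and $s<1/2$. Let $D^*=\min\{k+1,n_*(s)\}$. For every $n\ge D^*$ there is a map $\mathbb R^n\to\mathbb S^k$, minimizing in every ball, whose singular set contains a subspace of dimension $n-D^*$.*

Thus **Theorem 1 is optimal for every $s$ when $k=2$, $k=3$ or $k\ge12$.** It is also optimal for every $k\geq 2$ when $s\le s_4$, and for $k=4$ when $s\ge1/2$. In the remaining cases with $4\le k\le11$, I only show that the optimal codimension lies between $D$ and $D^*$.

The last result answers the question of [MSY].

**Theorem 3.** *For every $s<1/2$ there are a smooth closed convex curve $\mathcal N\subset\mathbb R^2$ and a map $\mathbb R\to\mathcal N$ that has a jump and is minimizing in every bounded interval.*

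### Method

Let $\mathcal B$ be the bilinear form of $(-\Delta)^s$ on $\mathbb R^n$, and let
$$e(u)(X)=\frac{c_{n,s}}2\int\frac{|u(X)-u(Y)|^2}{|X-Y|^{n+2s}}\,dY.$$
A *stable cone* is a $0$-homogeneous map $u\in C^\infty(\mathbb R^n\setminus\{0\};\mathbb S^k)$, $n\geq2$, that solves $(-\Delta)^su=e(u)u$ off the origin and satisfies
$$\mathcal B(w,w)\ge\int e(u)|w|^2\qquad\text{for all }w\in C_c^\infty(\mathbb R^n\setminus\{0\};\mathbb R^{k+1})\text{ with }w\cdot u=0. \tag{1}$$
This is the second-order minimality condition along $(u+\varepsilon w)/|u+\varepsilon w|$. Theorem 1 follows by dimension reduction from the next statement.

**Theorem 4.** *A stable cone is constant in each of the following cases:*

*(a) $n=2$ and $k\ge2$;*

*(b) $n=3$ and $k\ge3$; or $n=4$, $k\ge4$ and $s\ge1/2$;*

*(c) $4\le n<n_*(s)$ and $k\ge12$.*

Our test fields, and the choice in Section 6 of directions orthogonal to the first spherical harmonics, appear in Li's treatment of the classical case [Li]. Two features of the fractional case need new arguments. The Hardy term in the stability inequality becomes an integral operator, and bounding it by its norm loses too much. The second variation also contains a quartic term with no classical counterpart. For $\mathbb S^2$ this is the only favourable term, and we bound it from below in Lemma 6.

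## 2. Operators on the sphere

Let $n\geq2$, $\alpha=\frac n2-s$ and $\Sigma=\mathbb S^{n-1}$. Integrals, norms and scalar products on $\Sigma$ use the uniform probability measure, and $\bar f=\int f$. For $x,y\in\Sigma$ write $t=x\cdot y$, and set
$$\mathcal K(\tau,t)=\frac{c_{n,s}|\mathbb S^{n-1}|}{(2\cosh\tau-2t)^{n/2+s}},\qquad K(t)=\int_{\mathbb R}\cosh(\alpha\tau)\,\mathcal K\,d\tau,\qquad J(t)=\int_{\mathbb R}\mathcal K\,d\tau.$$
The kernel $G=K-J$ is positive and increasing in $t$. It is integrable on $\Sigma$, since $\cosh(\alpha\tau)-1=O(\tau^2)$ near $0$. Define
$$Lf(x)=\mathrm{p.v.}\!\int K(t)\,(f(x)-f(y))\,dy,\qquad Gf(x)=\int G(t)f(y)\,dy,\qquad H=L+G.$$
Extend $f$ to be $0$-homogeneous. Polar coordinates $Y=e^\tau y$ show that, on $\Sigma$,
$$(-\Delta)^sf=Lf,\qquad (-\Delta)^s(|X|^{-\alpha}f)=Hf.$$

### Eigenvalues

Let $\mu_l$, $h_l$ and $\gamma_l=h_l-\mu_l$ be the eigenvalues of $L$, $H$ and $G$ on spherical harmonics of degree $l$. The Fourier transform formula for homogeneous functions [SW, Ch. IV, §4] gives $\mu_0=0$ and
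$$\mu_l=4^se^{\Lambda(\frac{l+s}2)+\Lambda(\frac{l+n-s}2)}\ \ (l\ge1),\qquad h_l=4^se^{2\Lambda(\frac l2+\frac n4)},\qquad \Lambda(p):=\log\frac{\Gamma(p+\frac s2)}{\Gamma(p-\frac s2)}.$$
In particular, $F_n=\log(\mu_1/h_0)$.

With $\psi=\Gamma'/\Gamma$ we have $\Lambda(p)=\int_{p-s/2}^{p+s/2}\psi$, so $\Lambda$ is increasing and concave. Hence $\mu_l$ and $h_l$ increase with $l$, and $\gamma_l\ge0$.

We will use twice the following fact.

**(M)** *For a nonnegative integrable kernel that is nondecreasing in $t$, the eigenvalue in any degree $l\ge1$ is at most the eigenvalue in degree $1$.*

It suffices to check this for the kernels $1_{\{t>r\}}$. Let $P_{l,n}$ be the zonal polynomials, normalized by $P_{l,n}(1)=1$. The claim follows from the Funk–Hecke formula, the bound $|P_{l-1,n+2}|\le1$, and
$$\int_r^1P_{l,n}(t)(1-t^2)^{\frac{n-3}2}dt=\frac{(1-r^2)^{\frac{n-1}2}}{n-1}P_{l-1,n+2}(r).$$

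Write $\gamma=\gamma_1$. Then $0\le\gamma_l\le\gamma\le \gamma_0=h_0$ for $l\ge1$, and so
$$\langle f,Gf\rangle\le\gamma\|f\|^2+(h_0-\gamma)|\bar f|^2. \tag{2}$$
The minimum of $K$ is $\kappa:=K(-1)=c_{n,s}|\mathbb S^{n-1}|\int_0^\infty r^{n-1}(1+r)^{-n-2s}dr$. The beta integral and the duplication formula give
$$\frac\kappa{\mu_1}=\frac{\Gamma(1+s)\Gamma(\frac{n+1}2-s)}{\Gamma(1-s)\Gamma(\frac{n+1}2+s)}\le 1. \tag{3}$$

### Gamma function estimates

The functions $\psi'$ and $-\psi''$ are convex, so their averages over $[p-\frac s2,p+\frac s2]$ increase with $s$. For $s=1$ we have $\Lambda(p)=\log(p-\frac12)$. Therefore, for $p>\frac12$,
$$\Lambda'(p)\le\frac s{p-1/2},\qquad-\Lambda''(p)\le\frac s{(p-1/2)^2}. \tag{4}$$
Integrating twice gives, for $|q|<p-\frac12$,
$$1\le e^{2\Lambda(p)-\Lambda(p+q)-\Lambda(p-q)}\le\Big(1-\frac{q^2}{(p-1/2)^2}\Big)^{-s}. \tag{5}$$
In particular $h_l/\mu_l\to1$ as $l\to\infty$. The functional equation of $\Gamma$ gives, for $l\geq1$,
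$$\frac{h_l}{\mu_l}=\Big(1+\frac{2s(2l+n)(n-2s)^2}{l(l+n-2s)(2l+n+2s)^2}\Big)\frac{h_{l+2}}{\mu_{l+2}}. \tag{6}$$
Set $\omega=(1+2s)\mu_1/h_2$. The functional equation, and (5) with $p=1+\frac n4$ and $q=\frac{n-2-2s}4$, give
$$\frac{\mu_1}{h_0}=\frac{\omega\,(n+2s)^2}{(1+2s)(n-2s)^2},\qquad\Big(1-\frac{(n-2-2s)^2}{(n+2)^2}\Big)^s\le\omega\le1. \tag{7}$$

**Lemma 5.** *The zeros $s_4<s_5<s_6$ exist and are unique. They satisfy $s_4>\frac1{25}$, $s_5>\frac14$ and $s_6>\frac12$. For $n\ge4$, we have $\mu_1\le h_0$ if and only if $n\ge n_*(s)$.*

*Proof.* For $n\ge4$ and $0<s<1$,
$$F_n''(s)=\psi'(\tfrac12+s)-\psi'(\tfrac{n+1}2-s)-\tfrac12\Lambda''(\tfrac n4)>0,\qquad 2\partial_nF_n=\Lambda'(\tfrac{n+1-s}2)-\Lambda'(\tfrac n4)<0.$$
Also $F_n(0)=0$, and $F_n(1)=\log\frac{4(n-1)}{(n-2)^2}$ is positive for $n=4,5,6$ and negative for $n\ge7$.

By (7), $e^{F_6(1/2)}\le\frac{49}{50}$ and $e^{F_5(1/4)}\le\frac{242}{243}$. Finally $F_4'(0)=\frac83-4\log2<-\frac1{10}$, and (4) gives $F_4''\le\frac{\pi^2}2-\frac25+2s<5$ for $s\le\frac15$. Hence $F_4(\frac1{25})<0$. All claims follow from convexity in $s$ and monotonicity in $n$. ∎

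## 3. The stability inequality on the sphere

In Sections 3–6, $u$ is a nonconstant stable cone, restricted to $\Sigma$. We seek a contradiction. Put
$$d(x,y)=1-u(x)\cdot u(y)=\tfrac12|u(x)-u(y)|^2,\qquad \lambda(x)=\int Kd\,dy.$$
The equation reads $Lu=\lambda u$. For scalar, vector or matrix valued $f$, define
$$Q_0(f)=\langle f,(L-\lambda)f\rangle,\qquad Q(f)=Q_0(f)+\langle f,Gf\rangle.$$
Then
$$Q(w)\ge0\qquad\text{for all smooth $w$ on $\Sigma$ with }w\cdot u=0. \tag{8}$$
To see this, insert $|X|^{-\alpha}\eta(\log|X|)\,w(X/|X|)$ in (1), with $\eta\in C_c^\infty(\mathbb R)$. In polar coordinates, (1) becomes
$$\|\eta\|_{L^2}^2\,Q(w)+\frac12\int_{\mathbb R}\|\eta(\cdot+\tau)-\eta\|_{L^2}^2\iint\mathcal K(\tau,t)\,w(x)\cdot w(y)\,dx\,dy\,d\tau\ge0.$$
Since $\tau^2\mathcal K$ is integrable, the second term is at most $C\|\eta'\|^2_{L^2}\|w\|_\infty^2$. Dilating $\eta$ proves (8).

Expand $u=\sum u_l$ in spherical harmonics. We use the following notation:
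$$m=\bar u,\qquad z=u-m,\qquad\rho=|m|^2,\qquad V=\|z\|^2=1-\rho>0,$$
$$\phi=z\cdot u=1-m\cdot u=V-m\cdot z,\qquad M=\|m\cdot z\|^2\le\rho V,\qquad T=\int z\otimes z,$$
$$E=\langle u,Lu\rangle=\iint Kd,\qquad P=E-\mu_1V=\sum_{l\ge2}(\mu_l-\mu_1)\|u_l\|^2,\qquad R=\iint Kd^2.$$
Note that $|z|^2=V-2m\cdot z=2\phi-V$ and $\|\phi\|^2=V^2+M\le V$.

The components of $u$ lie in the kernel of $L-\lambda$. Hence $Q_0(\phi)=Q_0(1)=-E$, and (2) gives
$$Q(\phi)\le-E+h_0V^2+\gamma M. \tag{9}$$
Expanding the square gives, for scalar $f$,
$$Q_0(fu)=\frac12\iint K(1-d)(f(x)-f(y))^2,\qquad\text{and hence}\qquad Q_0(u\otimes z)=E-R. \tag{10}$$

For $a\in\mathbb R^{k+1}$, the field
$$w_a=\phi\,a-(u\cdot a)\,z$$
is orthogonal to $u$. Summing $Q(w_a)\ge0$ over an orthonormal basis gives
$$(k-1)\,Q(\phi)+Q(u\otimes z)\ge0. \tag{11}$$

## 4. Proof of Theorem 4(a)

In this section $n=2$, so $\alpha=1-s$. The first lemma uses the conservation law for sphere-valued maps, as in Hélein's regularity proof [Hé]. It does not use stability.

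**Lemma 6.** $\displaystyle R\ge\frac23\cdot\frac{k+3}{k+1}\,\alpha^2E.$

*Proof.* Consider the Caffarelli–Silvestre extension [CS]
$$U(X,\xi)=\int_{\mathbb R^2}\mathsf p(X-Y,\xi)\,u(Y)\,dY,\qquad\mathsf p(X,\xi)=\frac s\pi\frac{\xi^{2s}}{(|X|^2+\xi^2)^{1+s}}.$$
It is $0$-homogeneous, and we restrict it to the upper unit hemisphere. We use the longitude $\theta$ and the polar angle $\vartheta$, so that $\xi=\cos\vartheta$. Since $u$ is smooth, $|U_\theta|\le C$ and $|U_\vartheta|\le C(1+\xi^{2s-1})$.

For a suitable constant multiple $d\nu$ of $\xi^{1-2s}d\xi\,d\theta$, the extension theorem gives
$$\int\nabla U\cdot\nabla W\,d\nu=\langle Lu,W|_\Sigma\rangle \tag{12}$$
for every finite-energy $W$. The same identity holds for any smooth boundary datum $f$ in place of $u$. Thus $\langle f,Lf\rangle$ is the least value of $\int|\nabla W|^2d\nu$ among extensions $W$ of $f$.

*Step 1: a lower bound for $R$.* Let $A=\int(1-|U|^2)|\nabla U|^2d\nu$. Taking $W=(1-|U|^2)U$ in (12) gives $\int|U\cdot\nabla U|^2d\nu=A/2$.

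We have $\langle u\otimes u,L(u\otimes u)\rangle=\iint K(2d-d^2)=2E-R$. The map $U\otimes U+\frac{1-|U|^2}{k+1}I$ extends $u\otimes u$, so
$$2E-R\le\int\Big[2|U|^2|\nabla U|^2+\Big(2-\frac4{k+1}\Big)|U\cdot\nabla U|^2\Big]d\nu=2E-\frac{k+3}{k+1}A.$$
It remains to prove $A\ge\frac23\alpha^2E$.

*Step 2: a gradient bound.* We use the Cramér–Rao argument. Under the probability measure $\mathsf p(X-Y,\xi)\,dY$, the variable $\xi^2/(|X-Y|^2+\xi^2)$ has density $sr^{s-1}$ on $(0,1)$. It follows that $\partial_{X_1}\log\mathsf p$, $\partial_{X_2}\log\mathsf p$ and $\partial_\xi\log\mathsf p$ have mean zero and variances
$$\frac{2s(1+s)}{(2+s)\xi^2},\qquad\frac{2s(1+s)}{(2+s)\xi^2},\qquad\frac{4s}{(2+s)\xi^2}.$$
They are mutually orthogonal by parity. Their covariances with $u$ are the partial derivatives of $U$, and $u$ has variance $1-|U|^2$. Bessel's inequality gives
$$\xi^2|\nabla U|^2\le\frac{4s}{2+s}(1-|U|^2). \tag{13}$$

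*Step 3: the conservation law.* Let $\beta=U\wedge dU$. Then $|\beta|^2=|U|^2|\nabla U|^2-|U\cdot\nabla U|^2$, so
$$\int|\beta|^2d\nu=E-\tfrac32A.$$
For bounded scalar $\chi$ of finite energy, (12) and $Lu=\lambda u$ give
$$\int(U^i\nabla U^j-U^j\nabla U^i)\cdot\nabla\chi\,d\nu=\langle Lu^j,\chi u^i\rangle-\langle Lu^i,\chi u^j\rangle=0.$$
So $\beta$ is orthogonal to exact forms.

Take $\chi(\vartheta,\theta)=\int_0^\vartheta U\wedge U_\vartheta$. Then $\beta-d\chi=\Phi\,d\theta$, where $\Phi=2\int_0^\vartheta U_\vartheta\wedge U_\theta$. The function $\Phi$ is bounded and is $O(1-\xi)$ at the pole; in particular $\chi$ has finite energy. Moreover $|\Phi_\xi|=2|U_\vartheta\wedge U_\theta|/\sin\vartheta\le|\nabla U|^2$.

For fixed $\theta$, put $\xi=e^{-\tau}$ and $g(\tau)=e^{-\alpha\tau}\Phi$, so that $g(0)=g(\infty)=0$. Using $e^{2\tau}-1\ge4\tau^2$, Hardy's inequality and $\alpha\le1$, we get
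$$\begin{aligned}\int_0^1\frac{|\Phi|^2}{1-\xi^2}\,\xi^{1-2s}d\xi&=\int_0^\infty\Big(1+\frac1{e^{2\tau}-1}\Big)|g|^2d\tau\le\int_0^\infty(|g|^2+|g'|^2)\,d\tau\\&\le\alpha^{-2}\int_0^\infty|g'+\alpha g|^2d\tau=\alpha^{-2}\int_0^1\xi^2|\Phi_\xi|^2\,\xi^{1-2s}d\xi.\end{aligned}$$
Together with (13), this gives
$$E-\tfrac32A\le\int|\beta-d\chi|^2d\nu\le\alpha^{-2}\int\xi^2|\nabla U|^4d\nu\le\frac{4s}{(2+s)\alpha^2}A.$$
Since $\frac32\alpha^2+\frac{4s}{2+s}\le\frac32$ on $[0,1]$, we conclude that $\alpha^2E\le\frac32A$. ∎

**Lemma 7.** *Let $\delta=1-h_0/\kappa$. Then $\delta>0$ and $\gamma\le\frac{27}{25}\alpha^2\delta\mu_1$.*

*Proof.* Put $b=3-4\log2\in(0,\frac14)$. Iterating (6) gives
$$\log\frac{h_1}{\mu_1}\le s\alpha^2\sum_{j\ge1}\frac{8j}{(2j-1)(2j+s)^2(2j+1-2s)}.$$
Each summand is log-convex in $s$. The sum equals $4\log2-2=1-b$ at $s=0$, and it telescopes to $1$ at $s=1$. So it is at most $1-b\alpha$. Now $s\alpha^2\le\frac4{27}$, and $e^r-1\le\frac r{1-r/2}\le\frac{27}{25}r$ on $[0,\frac4{27}]$. Therefore
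$$\gamma/\mu_1\le\tfrac{27}{25}\,\alpha^2\,s(1-b\alpha).$$

It remains to show $\delta\ge s(1-b\alpha)$. By (3) and the duplication formula,
$$\frac{h_0}{(1-s)\kappa}=\frac{1+2s}{1+s}\,4^{-s}e^{g(s)},\qquad g(s)=\Lambda(\tfrac32)-\Lambda(1).$$
The function $g$ is an odd power series in $s$ with positive coefficients, because the even-order derivatives of $\psi$ are increasing. Since $g'(0)=2-2\log2$ and $g(1)=\log2$,
$$g(s)\le(2-2\log2)s+(3\log2-2)s^3\le(2-2\log2)s+\tfrac1{10}s^2.$$
Also $\log\frac{1+2s}{1+s}\le\frac s{1+s}\le s-\frac{s^2}2$. Hence
$$\log\frac{h_0}{(1-s)\kappa}\le bs-\tfrac25s^2\le\log(1+bs),$$
and $\delta\ge1-(1-s)(1+bs)=s(1-b\alpha)$. ∎

We now prove (a). The four terms of
$$d=V-m\cdot z(x)-m\cdot z(y)-z(x)\cdot z(y)$$
are orthogonal in $L^2(\Sigma\times\Sigma)$. Thus $V^2+2M+|T|^2=\iint d^2\le R/\kappa$. By (2), (9) and (10),
$$Q(\phi)+Q(u\otimes z)\le-R+\gamma V+h_0V^2+\gamma M+(h_0-\gamma)|T|^2\le-\delta R+\gamma V.$$
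Also $Q(\phi)\le-(\mu_1-h_0)V\le-\delta\mu_1V$, since $\kappa\le\mu_1$. Insert these two bounds in (11), and use Lemma 6 and $E\ge\mu_1V$. This gives
$$\gamma\ge\Big(k-2+\frac23\cdot\frac{k+3}{k+1}\alpha^2\Big)\delta\mu_1\ge\frac{10}9\alpha^2\delta\mu_1.$$
Since $\frac{10}9>\frac{27}{25}$, this contradicts Lemma 7. ∎

## 5. Proof of Theorem 4(b)

Let $n\ge3$ and $k\geq3$. Since $1-t^2=\frac{n-1}n(1-P_{2,n}(t))$, we have
$$\Delta:=\iint J(1-t^2)=\frac{n-1}n(h_2-h_0)=\frac{8(n-1)s}{(n-2s)^2}\,h_0.$$

**Lemma 8.** *We have*
$$\big[k(\mu_1-h_0)-\Delta\big]V+\Big[(k-2)\mu_1-\Big(k+\frac1{k-1}\Big)\gamma\Big]\rho\le0.$$

*Proof.* From (10) and $z(x)\cdot z(y)=\frac12(|z(x)|^2+|z(y)|^2)-d$, we obtain
$$Q(u\otimes z)=\iint Jd-\iint Jd^2+\int|z|^2\,u\cdot Gu.$$
We estimate the three terms in turn. Put $v=\sum_{l\ge2}(\gamma-\gamma_l)u_l$ and $Z=\langle u,v\rangle$. Then $\|v\|^2\le\gamma Z$. Also $0\le Z\le P$, because $h_l\ge h_1$.

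The first term is
$$\iint Jd=\sum_l(h_l-h_0)\|u_l\|^2=(h_1-h_0)V+P-Z.$$

For the second, the substitution $\cosh\tau=1+(1-t)r$ gives
$$(1-t)J(t)=C(1-t)^{\frac{3-n}2-s}\int_0^\infty\frac{dr}{(1+r)^{n/2+s}\sqrt{r(2+(1-t)r)}}.$$
This is increasing in $t$. By (M), $\iint J(1-t)d\ge V\iint J(1-t)^2$. The Cauchy–Schwarz inequality then gives
$$\iint Jd^2\ge V^2\iint J(1-t)^2=\big(2(h_1-h_0)-\Delta\big)V^2.$$

For the third, use $Gu=\gamma u+(h_0-\gamma)m-v$ and $|z|^2=V-2m\cdot z$. We get
$$\int|z|^2\,u\cdot Gu\le V(\gamma V+h_0\rho)-2(h_0-\gamma)M+2\sqrt{\gamma MZ}.$$

Insert these three estimates and (9) in (11), and write $V=V^2+\rho V$. The result is
$$\begin{aligned}0\le{}&-[k(\mu_1-h_0)-\Delta]V^2-[(k-2)\mu_1-\gamma]\rho V+[(k+1)\gamma-2h_0]M\\&-(k-2)P-Z+2\sqrt{\gamma MZ}.\end{aligned}$$
Since $P\ge Z$, the second line is at most $\gamma M/(k-1)$. The lemma follows from $\gamma\le h_0$ and $M\le\rho V$. ∎

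To prove (b), we show that both brackets in Lemma 8 are positive. Positivity persists when $k$ increases, so we take $k=n\in\{3,4\}$.

*The first bracket.* By (7), it is positive exactly when
$$(1-\omega)(n+2s)^2<(n+2s)^2-(1+2s)\Big[(n-2s)^2+\frac{8(n-1)s}n\Big].$$

For $n=3$, the right side is $\frac23s+\frac{40}3s^2-8s^3\ge\frac23s+\frac{16}3s^2$. By (7), $\omega\ge(24/25)^s\ge1-\frac s{24}$. So the left side is at most $\frac38s+\frac23s^2$.

For $n=4$ and $s\ge\frac12$, the right side is $2s(-3+10s-4s^2)\ge1$. By (7), the left side is at most $\frac49(1-s)^2(2+s)^2\le\frac{25}{36}$.

*The second bracket.* We need $h_1/\mu_1<\frac97$ for $n=3$, and $h_1/\mu_1<\frac{19}{13}$ for $n=4$. Put $q=s(n-2s)^2$, so that $q\le2n^3/27$. By (5) and Bernoulli's inequality,
$$\frac{h_3}{\mu_3}\le\Big(1+\frac{(n-2s)^2}{(n+4)^2-(n-2s)^2}\Big)^{s}\le1+\frac q{8(n+2)}.$$
Hence (6) gives
$$\frac{h_1}{\mu_1}\le\Big(1+\frac{2(n+2)q}{(n+1-2s)(n+2+2s)^2}\Big)\Big(1+\frac q{8(n+2)}\Big).$$
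The first denominator is log-concave in $s$, so its minimum on $[0,1]$ is at an endpoint. That minimum is $98$ for $n=3$ and $180$ for $n=4$. The resulting bounds are
$$\tfrac{59}{49}\cdot\tfrac{21}{20}<\tfrac97\qquad\text{and}\qquad\tfrac{533}{405}\cdot\tfrac{89}{81}<\tfrac{19}{13}.$$
Since $V>0$, this contradicts Lemma 8. ∎

## 6. Proof of Theorem 4(c)

Here $n\in\{4,5,6\}$, $s>s_n$ and $h_0<\mu_1$. Divide all operators and kernels by $\mu_1$, so that $\mu_1=1$. Put $\theta=\mu_2-1$ and $N=12-n$. Fix a number
$$0\le\sigma\le\min\{\kappa,\,1-\gamma\}.$$
We claim that
$$(N-3)\theta<2(1-\sigma)+\frac{\sigma^2}{4(N-2)}. \tag{14}$$

*Proof of (14).* The vector $m$ and the image of the linear map $u_1$ span at most $n+1$ dimensions. Since $k\ge12$, there are $N$ orthonormal vectors $a$ orthogonal to this span. For each of them, $f=u\cdot a$ contains only harmonics of degree at least $2$.

The field $w_a$ differs from $a-fu$ by $fm-(m\cdot u)a$, which lies in the kernel of $L-\lambda$. By (10) and $\int\lambda f^2=\langle f,Lf\rangle$,
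$$Q_0(w_a)=-E+3\langle f,Lf\rangle-\frac12\iint Kd\,(f(x)-f(y))^2.$$
Since $K\ge\sigma$ and $\bar f=0$,
$$\frac12\iint Kd\,(f(x)-f(y))^2\ge\sigma\Big(\int\phi f^2+|Ta|^2\Big).$$
Next, $|w_a|^2=\phi^2-Vf^2$ and $\bar w_a=Va-Ta$, and $a\cdot Ta=\|f\|^2$. By (2) and $\gamma\le1-\sigma$,
$$\langle w_a,Gw_a\rangle\le(1-\sigma)\|w_a\|^2+\sigma|\bar w_a|^2-(1-h_0)|\bar w_a|^2.$$
When we add these estimates, the terms $|Ta|^2$ cancel. Thus $Q(w_a)\ge0$ implies
$$(1-h_0)|\bar w_a|^2\le-E+V^2+M+3\langle f,Lf\rangle-(1+\sigma)V\|f\|^2-\sigma\int\phi f^2.$$

Sum over the $N$ vectors, and put $S=\sum_a\|u\cdot a\|^2\le V$. The sum of the left sides is positive, because $\sum_a a\cdot\bar w_a=NV-S>0$. On the right we use
$$E=V+P,\qquad\sum_a\langle f,Lf\rangle\le S+P,\qquad P\ge\theta S,\qquad M\le\rho(V-S),\qquad\phi\ge1-\sqrt\rho.$$
This gives
$$0<S\Big[-(N-3)\theta+2(1-\sigma)-(N-1-\sigma)\rho+\sigma\sqrt\rho\Big].$$
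Using $\sigma\le1$ and maximizing over $\sqrt\rho$ proves (14).

We now choose $\sigma$ so that (14) fails.

*Case $s\ge\frac12$.* Take $\sigma=0$, which is allowed since $\gamma\le h_0<1$. We have
$$\partial_s\log\frac{\mu_2}{\mu_1}=\psi(1+s)-\psi(\tfrac12+s)+\psi(\tfrac{n+2}2-s)-\psi(\tfrac{n+1}2-s). \tag{15}$$
The function $\psi(p+\frac12)-\psi(p)$ is positive and decreasing. So $\mu_2/\mu_1$ increases with $s$ and decreases with $n$. At $n=6$, $s=\frac12$ it equals $\frac{128}{75}>\frac53$. Hence $(N-3)\theta\ge3\theta>2$, contradicting (14).

*Case $s<\frac12$.* By Lemma 5, $n\in\{4,5\}$. Take $\sigma=(1-s)(1-2s)$. This is allowed because (3) and (4) give
$$\kappa\ge\frac{(1-s)(2-s)}{(1+s)(2+s)}\ge\sigma,\qquad1+\gamma\le\frac{h_1}{h_0}\le\Big(\frac n{n-2}\Big)^{2s}\le4^s\le1+2s\le2-\sigma.$$
By (15),
$$\partial_s\log\frac{\mu_2}{(1+2s)\mu_1}\ge\psi(1)-\psi(\tfrac32)+\psi(\tfrac72)-\psi(3)=-\tfrac{13}{30}.$$
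So $\theta\ge(1+2s)(1-\frac{13}{30}s)-1$. This implies
$$4\theta\ge2(1-\sigma)+\tfrac4{15}s\qquad\text{and}\qquad\theta\ge\tfrac{17}{15}s.$$

If $n=5$, then $N=7$ and $s>\frac14$, so $4\theta>2(1-\sigma)+\frac1{20}$.

If $n=4$, then $N=8$ and $s>\frac1{25}$, so $5\theta>2(1-\sigma)+\frac1{24}$.

Both contradict (14). This completes the proof of Theorem 4. ∎

## 7. Compactness and proof of Theorem 1

We state compactness for almost minimizers, because Section 8 needs that form.

**Lemma 9.** *Assume $k\ge2$ or $s<1/2$. Let $v_j:\mathbb R^n\to\mathbb S^k$. Suppose that for each $r$ and all large $j$, the energy $\mathcal E(v_j,B_r)$ is finite and*
$$\mathcal E(v_j,B_r)\le\mathcal E(\tilde v,B_r)+\varepsilon_j(r)$$
*for all $\mathbb S^k$-valued $\tilde v$ equal to $v_j$ outside $B_r$, where $\varepsilon_j(r)\to0$. Then $\limsup_j\mathcal E(v_j,B_r)\le Cr^{n-2s}$, and a subsequence converges a.e. to a map that is minimizing in every ball.*

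*Proof.* Let $0<\delta\le r$ and $A=B_{r+\delta}\setminus B_r$. Let $w:\mathbb R^n\to\mathbb S^k$ have locally finite energy. We glue $w$ to $v_j$ by setting $g_j=\zeta w+(1-\zeta)v_j$, with $0\le\zeta\le1$. Pointwise,
$$e(g_j)\le3\big(e(v_j)+e(w)+e(\zeta)|v_j-w|^2\big).$$

If $s<1/2$, take $\zeta=1_{B_r}$ and $\tilde v_j=g_j$.

Otherwise take a $(1/\delta)$-Lipschitz cutoff $\zeta$, equal to $1$ on $B_r$ and to $0$ outside $B_{r+\delta}$, and use the projection of Hardt and Lin [HL]. For $|b|<\frac12$, let $\pi_b$ be the retraction of the closed unit ball of $\mathbb R^{k+1}$, minus $b$, onto $\mathbb S^k$ along rays from $b$. It satisfies $|\pi_b(p)-\pi_b(q)|\le C|p-q|/|p-b|$. Since $k\ge2$, the integral $\int_{|b|<1/2}|p-b|^{-2}db$ is bounded uniformly in $p$. So for some $b$, the map $\tilde v_j=\pi_b\circ g_j$ satisfies $\int_Ae(\tilde v_j)\le C\int_Ae(g_j)$.

In both cases $\int_Ae(\zeta)\le Cr^n\delta^{-2s}$. Let $I(v)=\mathcal E(v,B_{r+\delta})-\mathcal E(v,A)$, which does not involve the values of $v$ in $A$. Almost minimality gives
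$$I(v_j)\le I(\tilde v_j)+C\int_A\big(e(v_j)+e(w)+e(\zeta)|v_j-w|^2\big)+o(1), \tag{16}$$
where the error is uniform for bounded $r$.

First take $w$ constant. Then $I(\tilde v_j)\le Cr^n\delta^{-2s}$, and so
$$\int_{B_r}e(v_j)\le C\int_Ae(v_j)+Cr^n\delta^{-2s}+o(1).$$
Hole filling and the standard iteration lemma [Gi, Ch. V, Lemma 3.1] give the energy bound. Along a subsequence, therefore, $v_j\to v$ a.e., and $e(v_j)\,dX$ converges weakly to a Radon measure $\mathfrak m$.

Now let $w$ be a competitor for $v$. Choose $r$ such that $w=v$ outside $B_r$ and $\mathfrak m(\partial B_r)=0$. Fatou's lemma and dominated convergence in (16) give
$$I(v)\le I(w)+C\mathfrak m(\bar A)+C\int_Ae(w).$$
Letting $\delta\to0$ yields $\mathcal E(v,B_r)\le\mathcal E(w,B_r)$. ∎

We quote the following facts about sphere-valued minimizers in dimension $n\geq2$ from [MPS, §§5 and 7]; they are also collected in [HXZ, §2]. Let $U$ be the extension of $u$, and set
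$$\Theta_u(X,r)=r^{2s-n}\int_{B_r^+(X,0)}\xi^{1-2s}|\nabla U|^2.$$

1. $\Theta_u(X,r)$ is nondecreasing in $r$. It is constant exactly when $u$ is $0$-homogeneous about $X$.
2. There is $\varepsilon>0$ such that $\operatorname{sing}u=\{\Theta_u(\cdot,0+)>0\}=\{\Theta_u(\cdot,0+)\ge\varepsilon\}$. The map $u$ is smooth elsewhere.
3. If minimizers with locally bounded energies converge a.e., their extensions converge locally strongly in the weighted energy space.

*Proof of Theorem 1.* The case $n=1$ is in [MPS], so let $n\ge2$. By these facts and Lemma 9, tangent maps exist and are $0$-homogeneous minimizers. They are nonconstant exactly at singular points.

We apply the Federer–Almgren dimension reduction [Si, Ch. 3]. If there is no nonconstant $0$-homogeneous minimizer on $\mathbb R^n$, then all minimizers are smooth. Otherwise choose one, $u_0$, whose subspace of translation invariance has the largest possible dimension $n-j$. Then every minimizer satisfies $\dim_{\mathcal H}\operatorname{sing}u\le n-j$, and $\operatorname{sing}u$ is locally finite if $j=n$. It remains to show that $j\ge D$.

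The map $u_0$ is smooth off its invariance subspace, since a tangent map at any other singular point would have a larger one. The bound $n-2$ of [MPS] gives $j\ge2$.

Write $u_0=u_0(X')$, with $(X',X'')\in\mathbb R^j\times\mathbb R^{n-j}$. The equation descends to $\mathbb R^j$ by integrating the kernel in $X''$. Test the second variation with $w(X')\eta(X''/r)$, where $\eta$ is a fixed test function. Dividing by $r^{n-j}$ and letting $r\to\infty$ gives (1) on $\mathbb R^j$, by Plancherel's theorem. So $u_0$ is a nonconstant stable cone on $\mathbb R^j$, and Theorem 4 forces $j\ge D$. ∎

## 8. Singular minimizers

### Proof of Theorem 2

A compactly supported perturbation $w$ changes the energy of $u$ by $\mathcal B(w,w)+2\mathcal B(u,w)$. Suppose that $u$ is independent of $X''$. Then the second term equals the integral over $X''$ of the corresponding terms on the slices. By Plancherel's theorem, the first term is at least the integral of its slice terms. So adding dummy variables preserves minimality, and it suffices to treat $n=D^*$.

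**Case $n=n_*(s)\le k+1$.** We use the equator map $u=(X/|X|,0)$, as Jäger and Kaul [JK] did in the classical case. It solves $(-\Delta)^su=\mu_1|X|^{-2s}u$ weakly on $\mathbb R^n$. If $|u+w|=1$, then $2u\cdot w=-|w|^2$. So the energy changes by
$$\mathcal B(w,w)-\mu_1\int\frac{|w|^2}{|X|^{2s}}.$$
Herbst's sharp Hardy inequality [He] states that $\mathcal B(w,w)\ge h_0\int|w|^2|X|^{-2s}$. Since $\mu_1\le h_0$ by Lemma 5, $u$ is minimizing.

**Case $n=k+1$.** For $g\in\mathbb Z^n$ let $O_g=\operatorname{diag}((-1)^{g_1},\dots,(-1)^{g_n})$. Call $v:\mathbb R^n\to\mathbb R^n$ *equivariant* if $v(X+g)=O_gv(X)$ for all $g$. Equivariant maps are the sections of a rank $n$ vector bundle over the $n$-torus.

The section $v_0=(\sin\pi X_i)_{i\le n}$ has exactly one zero on the torus, and that zero is nondegenerate. So the mod $2$ Euler number of the bundle is nonzero, and every continuous equivariant map has a zero.

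Minimize $\int_{[0,1]^n}e(v)$ among equivariant $\mathbb S^k$-valued maps. The map $v_0/|v_0|$ has finite energy because $n>2s$, so a minimizer $v$ exists by the direct method. As in Brezis–Nirenberg [BN], we pass to averages. For each $\varepsilon>0$, the map $X\mapsto\int_{B_\varepsilon(X)}v$ is continuous and equivariant, so it vanishes at some point $X_\varepsilon$. Thus
$$v_\varepsilon=v(X_\varepsilon+\varepsilon\,\cdot)\qquad\text{satisfies}\qquad\int_{B_1}v_\varepsilon=0.$$

Let $w$ be supported in a ball of radius $r\le\frac14$, with $|v+w|=1$. Its equivariant periodization changes the periodic energy by
$$2\mathcal B(v,w)+\mathcal B(w,w)+\sum_{g\ne0}\mathcal B\big(O_gw(\cdot-g),w\big).$$
This quantity is nonnegative, and the sum over $g$ is $O(\|w\|_{L^1}^2)=O(r^{2n})$. After rescaling, the maps $v_\varepsilon$ satisfy the hypothesis of Lemma 9 as $\varepsilon\to0$, with errors $Cr^{2n}\varepsilon^{n+2s}$.

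A subsequence therefore converges to a map $v_*$ that is minimizing in every ball. It has mean zero on $B_1$, so it is not constant.

Now apply Lemma 9 to $v_*(j\,\cdot)$ as $j\to\infty$. By facts 1 and 3, the limiting minimizer $u$ satisfies
$$\Theta_u(0,r)=\lim_{r'\to\infty}\Theta_{v_*}(0,r')>0\qquad\text{for all }r>0.$$
By fact 2, $u$ is singular at the origin. ∎

### Proof of Theorem 3

Let $\mathcal N$ be a smooth closed convex curve whose intersection with the strip $[-\ell,\ell]\times\mathbb R$ is $[-\ell,\ell]\times\{\pm1\}$. Let $u(X)=(0,\operatorname{sgn}X)$. Given a competitor $v=(v_1,v_2)$, put $A=\{|v_1|>\ell\}$. The fractional Sobolev inequality gives
$$\mathcal B(v_1,v_1)\ge c_s\|v_1\|^2_{L^{2/(1-2s)}}\ge c_s\ell^2|A|^{1-2s}.$$

Fix $h>0$. The progression $X+h\mathbb Z$ avoids $A$ for all $X\in(0,h)$ outside a set of measure at most $|A|$. Along such a progression, $v_2$ takes only the values $\pm1$ and passes from $-1$ to $1$. Hence
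$$\int_{\mathbb R}|v_2(X+h)-v_2(X)|^2dX\ge4h-4\min\{h,|A|\}.$$
For $\operatorname{sgn}$, the same integral equals $4h$. Therefore
$$\begin{aligned}\mathcal E(v,\Omega)-\mathcal E(u,\Omega)&\ge c_s\ell^2|A|^{1-2s}-4c_{1,s}\int_0^\infty\frac{\min\{h,|A|\}}{h^{1+2s}}\,dh\\&=(c_s\ell^2-C_s)\,|A|^{1-2s}.\end{aligned}$$
This is nonnegative once $\ell$ is large, depending only on $s$. ∎
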